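\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb{C}}
\def\vac{\Psi_\emptyset}

\begin{document}

\title{Bilinear equations with continuous vacua:\\ the two-soliton condition and the integrable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hietarinta, Ramani and Grammaticos found that the system
$A(D)(F\cdot F-G\cdot G)=0$, $B(D)F\cdot G=0$, with $A$ and $B$ even, can have a
continuum of vacua and four types of soliton, one of them an invisible ``ghost''.
Its two-soliton solutions require a functional equation for $A$ and $B$, whose
general solution they left open. We solve this equation in every degree and
every number of variables. Apart from parallel hyperplanes, the dispersion
manifold of the normal solitons must be a central quadric, the cubic $y=x^3$, or
this cubic together with $x=0$. In each case we find all possible ratios $A/B$.
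When $A$ and $B$ are not proportional and have no repeated factors, we prove that
three-soliton solutions exist only for $A=D_t(\epsilon D_x^3-D_y)$, $B=D_tD_x$,
up to exchange and linear substitutions. For these pairs we give the $N$-soliton
solution with any number of solitons of all four types.
\end{abstract}

\section{Introduction}

In Hirota's method \cite{Hirota} the existence of multisoliton solutions, a
standard test of integrability, becomes a sequence of polynomial identities. For
a single equation $P(D)F\cdot F=0$, such as the KdV equation, the vacuum is $F=1$
and the first obstruction appears with three solitons. Hietarinta searched by
computer algebra for equations that pass this test, including coupled equations
of sine-Gordon type on a standard vacuum \cite{Hie}. For a single equation, Shi
has recently obtained classifications with no bound on the degree
\cite{Shi1,Shi2}.

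Hietarinta, Ramani and Grammaticos \cite{HRG} observed that the system
\begin{equation}\label{sys}
A(D)(F\cdot F-G\cdot G)=0,\qquad B(D)F\cdot G=0
\end{equation}
behaves differently when the even polynomials $A$ and $B$ both vanish at the
origin. Every constant pair $(F,G)=(\cos\phi,\sin\phi)$ is then a vacuum, and an
obstruction appears already with two solitons:
\begin{equation}\label{C}
A(p+q)B(p-q)+A(p-q)B(p+q)=0
\end{equation}
must hold for wave vectors $p,q$ on the dispersion manifold. They tested
(\ref{C}) on one two-parameter family and did not attempt its general solution.
Their conclusion that there is a single integrable pair rests on singularity
analysis (cf.\ \cite{GRH}). Their construction stops at two solitons, where the
mutual interaction of the ghosts of this pair is still undetermined.

We take up all three points. Theorem~\ref{T1} gives the general solution of
(\ref{C}), with no restriction on the degrees, the number of variables or the
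multiplicities of the factors. Theorem~\ref{T2} determines, from the soliton
conditions alone, all integrable pairs without repeated factors.
Theorem~\ref{T3} gives their $N$-soliton solutions, ghosts included.

\section{Solitons on a continuous vacuum}

This section recalls the construction of \cite{HRG} in matrix form. Let $A,B$ be
nonzero even complex polynomials on $\C^n$, $n\ge2$, with $A(0)=B(0)=0$. The
letters $x,y,t$ denote linear forms on the space of wave vectors, so that the
polynomial $xt$ stands for $D_xD_t$. Put
\[
\Psi=\begin{pmatrix}F\\G\end{pmatrix},\quad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\vac=\begin{pmatrix}\cos\phi\\ \sin\phi\end{pmatrix}.
\]
We assume throughout that $\sin4\phi\neq0$. The substitution
$\Psi\to(X+Z)\Psi/\sqrt2$ exchanges $A$ and $B$ and preserves this assumption.

A one-soliton solution is $\vac+e^\eta g\vac$, where $\eta$ is a linear phase
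whose wave vector lies on an irreducible component of $AB=0$. The types are:
\begin{itemize}
\item[$\alpha$:] only $A$ vanishes on the component, and $g=Z$;
\item[$\beta$:] only $B$ vanishes on it, and $g=X$;
\item[$\gamma$:] both vanish on it, and $g=1$ (the ghost $\gamma_1$) or $g=ZX$
(type $\gamma_2$).
\end{itemize}
An $N$-soliton solution is a sum
$\Psi=\sum_{S\subset\{1,\dots,N\}}\Psi_Se^{\eta_S}$, with constant vectors
$\Psi_S$ and $\Psi_i=g_i\vac$, that solves (\ref{sys}) for all phase constants.
Here $\eta_S=\sum_{i\in S}\eta_i$, and similarly for the wave vectors $p_S$.
Collecting powers of the $e^{\eta_i}$ gives, for all disjoint sets $J$ and $I$,
\begin{equation}\label{face}
\sum_{S\subset I}A(p_S-p_{I\setminus S})\,
\Psi_{J\cup S}^\top Z\,\Psi_{J\cup(I\setminus S)}=0,
\end{equation}
and the same with $B,X$ in place of $A,Z$. We call these the \emph{equations
$(J|I)$}. We say that (\ref{sys}) \emph{has $N$-soliton solutions} if they exist
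for every choice of components and types, with generic wave vectors.

Take $N=2$, write $A_\pm=A(p_1\pm p_2)$ and $B_\pm=B(p_1\pm p_2)$, and let
soliton 1 be of type $\alpha$. The equations $(2|1)$ give $\Psi_{12}=MZ\Psi_2$
for some scalar $M$. The equations $(\emptyset|12)$ then read
\begin{equation}\label{two}
(MA_++A_-)\,\vac^\top\Psi_2=0,\qquad (MB_+-B_-)\,\vac^\top XZ\Psi_2=0 .
\end{equation}
If soliton 2 is a ghost, only the first equation remains. If it is of type
$\alpha$ or $\beta$, both scalar products are nonzero. Hence
\begin{equation}\label{M}
MA_++A_-=0=MB_+-B_-,
\end{equation}
and (\ref{C}) follows. The case $\beta+\beta$ is obtained by exchanging $A$ and
$B$.

Let $\Gamma=-\Gamma$ be the union of the components of types $\alpha$ and
$\beta$, and put $R=A/B$. Each component of $\Gamma$ is a zero or a pole of $R$.
The \emph{two-soliton condition} is (\ref{C}) for all $p,q\in\Gamma$.

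Call two irreducible hypersurfaces $V,W$, possibly equal, \emph{transversal}
unless they are parallel or equal hyperplanes. In the transversal case the
tangent spaces at generic $p\in V$ and $q\in W$ differ. Thus $p+q$ and $p-q$
each fill a dense subset of $\C^n$, and (\ref{C}) on $V\times W$ is equivalent to
\begin{equation}\label{R}
R(p+q)=-R(p-q).
\end{equation}

\section{General solution of the two-soliton condition}

The case in which $\Gamma$ is a union of parallel hyperplanes $x=a$ is
elementary. For $p$ on $x=a$ and $q$ on $x=b$, the points $p\pm q$ range
independently over the hyperplanes $x=a\pm b$. So (\ref{C}) holds exactly when
$A$ and $B$ both vanish on one of these two hyperplanes, or $(A:B)$ is constant
on each of them with opposite values of $A/B\in\C\cup\{\infty\}$. All other
solutions are as follows.

\begin{theorem}\label{T1}
Suppose that $\Gamma$ is nonempty and is not a union of parallel hyperplanes.
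The two-soliton condition holds if and only if $\Gamma$ and $R$ have one of the
following forms. Here $x,y$ are independent linear forms, $c$ is a constant, $f$
is rational, and $\rho=(x^3-y)/x$.
\begin{itemize}
\item[\rm(i)] $\Gamma=\{Q=c\}$ with $Q$ a quadratic form of rank at least three,
and $R=f(Q-2c)$ with $f$ odd.
\item[\rm(ii)] $\Gamma=\{xy=c\}$, and $R=f(xy-2c,\,x/y)$ with $f(-u,-v)=-f(u,v)$.
\item[\rm(iii)] $\Gamma=\{y=x^3\}$, and $R=f(\rho,\,x^2-\frac23\rho)$ with
$f(-u,v)=-f(u,v)$.
\item[\rm(iv)] $\Gamma=\{x(x^3-y)=0\}$, and $R=f(\rho)$ with $f$ odd.
\end{itemize}
\end{theorem}

Every listed $R$ that has a zero or a pole along each component of $\Gamma$
occurs. One multiplies its numerator and denominator by a common factor, of the
right parity, that vanishes at the origin and on the unwanted zeros and poles,
but on no component of $\Gamma$. For example, with $s=xy$, the pair
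$A=s(s-1)(s-2)^2(s-3)^2$, $B=s(s-2)(s-3)$ belongs to (ii) with $c=1$.

For the proof we first find $\Gamma$, by studying its plane sections at infinity,
and then find $R$.

\subsection{Reduction to the plane}

Let $P$ be the squarefree equation of $\Gamma$ and $d$ its degree. It is even or
odd. On a generic two-dimensional linear subspace, $P$ remains squarefree of
degree $d$ by Bertini's theorem. This plane meets the codimension-two set
$\Gamma\cap\{A=B=0\}$ in finitely many points, so each component of the section
is a zero or a pole of the restriction of $R$. Condition (\ref{C}) restricts to
the plane as well.

The section is not a union of parallel lines. Otherwise the top homogeneous part
of $P$ would be a power of a linear form $x$, and $P$ would be constant along
every direction in $x=0$.

We therefore take $n=2$ until Sec.~\ref{secR}, and we show that in suitable
linear coordinates
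\begin{equation}\label{plane}
P=xy-c,\qquad P=x^3-y,\qquad\hbox{or}\qquad P=x(x^3-y).
\end{equation}

\subsection{The limit at infinity}

Give $x,y$ positive integer weights $a,b$. Let $P_0,A_0,B_0$ be the parts of
highest weight, and put $R_0=A_0/B_0$ and $\Gamma_0=\{P_0=0\}$. Such limits are
used for the three-soliton condition of a single equation in \cite{Shi1}.

\begin{lemma}\label{L}
The pair $A_0,B_0$ satisfies (\ref{C}) on $\Gamma_0$. If $V,W$ are transversal
components of $\Gamma_0$ and $W=-W$, then $P_0$ vanishes only to first order on
$V$.
\end{lemma}

\noindent\emph{Proof.} Put
$P_\delta=\delta^{\,{\rm wt}\,P}P(\delta^{-a}x,\delta^{-b}y)$, and define
$A_\delta,B_\delta$ in the same way. These are polynomials in $\delta$, and
(\ref{C}) holds for $A_\delta,B_\delta$ on $P_\delta=0$ when $\delta\neq0$. Every
point of $\Gamma_0$ is a limit of points of these curves. This gives the first
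claim.

Suppose that $V$ is a multiple component, and take generic $p\in V$, $q\in W$.
Near each of these points write $P_\delta$ as a unit times a Weierstrass
polynomial in a transverse coordinate. As $P_\delta$ is squarefree for
$\delta\ne0$ and the point is generic, the discriminant is a power of $\delta$
times a unit. The curve $P_\delta=0$ therefore splits locally into graphs over
$V$, respectively $W$, which are holomorphic in a root of $\delta$ and disjoint
for $\delta\neq0$. There are at least two graphs near $p$. Fix one graph near
$q$.

By the implicit function theorem, $z=p+q$ has two decompositions
$z=p_1+q_1=p_2+q_2$, with $p_1,p_2$ on different graphs and $q_1\ne q_2$ on the
fixed one. With $R_\delta=A_\delta/B_\delta$, equation (\ref{R}) gives
\[
R_\delta(z-2q_1)=-R_\delta(z)=R_\delta(z-2q_2).
\]
Divide the difference of the outer terms by $|q_1-q_2|$ and let $\delta\to0$. We
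find that $dR_0(p-q)$ annihilates the tangent to $W$ at $q$. Thus $R_0(p-q)$ does
not depend on $q\in W$. Since $W=-W$, we get $R_0(p+q)=R_0(p-q)$, which
contradicts (\ref{R}) for $R_0$. \hfill$\square$

\medskip
First take $a=b=1$, so that $\Gamma_0$ consists of lines $L_i$ through the
origin, and suppose that there are at least two. For $i\neq j$ let $\iota_{ij}$
be the linear map equal to $1$ on $L_i$ and to $-1$ on $L_j$. Then
$R_0\circ\iota_{ij}=-R_0$.

If there is a third line $L_k$, then $\iota_{ij}\iota_{ik}$ is a nontrivial shear
along $L_i$ that preserves $R_0$. So the rational function $R_0$ is constant on
lines parallel to $L_i$. The same holds for $L_j$. Hence $R_0$ is a nonzero
constant, which is incompatible with $R_0\circ\iota_{ij}=-R_0$.

There are thus exactly two lines, and both are simple by Lemma~\ref{L}. So $d=2$,
the polynomial $P$ is even, and $P=xy-c$.

\subsection{A single asymptotic direction}

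It remains to treat the case in which the top homogeneous part of $P$ is $x^d$.
Since $P$ depends on $y$, we can put
\[
\omega=\frac ba=\min\frac{d-i}{j}>1,\qquad a,b\ \hbox{coprime},
\]
where the minimum runs over the monomials $x^iy^j$ of $P$ with $j\geq1$. With
the weights $a,b$, the curve $\Gamma_0$ consists of $r\ge1$ distinct curves
$x^b=c_iy^a$, $c_i\ne0$, and possibly the line $x=0$. We rescale $y$ so that
$c_1=1$. Near $p=(1,1)$ we have
\[
R_0=x^wf(y/x^\omega),
\]
with $f$ a rational function and $w$ a rational number. Let $m$ be the order of
$f$ at $1$.

\medskip\noindent\emph{The exponent $\omega$ is an integer.}
Let $q=(u,v)$ tend to $0$ on one of the $r$ curves, so that $v=o(u)$. At $p\pm q$
we have $y/x^\omega-1\sim\mp\omega u$. In particular $A_0B_0\neq0$ at these
points. The ratio $R_0(p+q)/R_0(p-q)$ equals $-1$ and tends to $(-1)^m$, so $m$
is odd.

Write $R_0=H^m$ near $p$, where $H$ is holomorphic with a simple zero along
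$y=x^\omega$. Then $H_x$ and $H_y$ are nonzero at $p$. The ratio $H(p+q)/H(p-q)$
is an $m$-th root of $-1$ and tends to $-1$, so it equals $-1$. Consequently the
germ $H(p+q)+H(p-q)$, as a function of an unrestricted $q=(u,v)$, is divisible by
$\prod_i(u^b-c_iv^a)$. The lowest-order term of this product is a multiple of
$v^{ar}$.

If $ar\geq2$, it follows that $H_{xx}=H_{xy}=0$ at $p$. If $ar\ge3$, then also
$H_{yy}=0$. Now differentiate Euler's relation
\[
xH_x+\omega yH_y=(w/m)H
\]
at $p$. The $x$-derivative gives $w=m$ if $ar\ge2$. The $y$-derivative gives
$w=\omega m$ if $ar\ge3$. Hence $ar\le2$, and $ar=2$ requires $w=m$.

If $a=2$, then $b$ is odd and the symmetric curve $\Gamma_0$ contains both
$x^b=\pm y^2$, so $ar\ge4$. Therefore $a=1$, and $\omega$ and $w$ are integers.

\medskip\noindent\emph{The exponent $\omega$ is odd.}
Suppose that it is even. Since $R_0$ is even, $f(-T)=\pm f(T)$. With
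$q=(u,u^\omega)$, equation (\ref{R}) reads
\[
\Bigl(\frac{1+u}{1-u}\Bigr)^w f(T_+)=-f(T_-),\qquad
T_\pm=\frac{1\pm u^\omega}{(1\pm u)^\omega}.
\]
The function $T_+$ has degree $\omega$, has its only pole at $u=-1$, and takes
the value $2^{1-\omega}$ with multiplicity two at $u=1$. The function $T_-$ has
degree $\omega-1$, has its only pole at $u=1$, and has a simple zero at $u=-1$.

Let $\nu(c)=|{\rm ord}_cf|$ and $K=\sum_{c\in\C}\nu(c)$. Count the zeros and
poles of both sides, with multiplicity, on the Riemann sphere without $u=\pm1$.
This gives
\[
\omega K-2\nu(2^{1-\omega})=(\omega-1)K-\nu(0),
\]
so $K\le2\nu(2^{1-\omega})$. But the symmetry of $f$ gives
$K\ge2\nu(2^{1-\omega})+2\nu(1)$, and $\nu(1)=|m|>0$. This is a contradiction.

\medskip\noindent\emph{The exponent $\omega$ equals $3$.}
Write $\omega=2h+1$. Since $R_0$ is even, $w$ is even. So $w\ne m$, and $r=1$.
Apply (\ref{R}) to the two points $(e^{\pm i\psi},e^{\pm i\omega\psi})$. At their
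sum and their difference, $y/x^\omega$ takes the values $T(\psi)$ and
$T(\frac\pi2-\psi)$, where
\[
T(\psi)=\frac{2\cos\omega\psi}{(2\cos\psi)^\omega}.
\]
Let $E\subset\C$ be the finite set of zeros and poles of $f$; it contains $1$.
For $0<\psi<\frac\pi2$ it follows that $T(\psi)\in E$ if and only if
$T(\frac\pi2-\psi)\in E$.

Suppose that $h\geq2$, and put $\psi_1=\pi/(2h)\le\pi/4$. The derivative $T'$ has
the sign of $-\sin2h\psi$. So $T$ is injective on each of the intervals
$I_1=(0,\psi_1]$ and $I_2=[\frac\pi2-\psi_1,\frac\pi2)$, which are exchanged by
$\psi\to\frac\pi2-\psi$. Hence $T(I_1)$ and $T(I_2)$ contain equally many points
of $E$. However,
\[
T(I_1)=\bigl[-(2\cos\psi_1)^{-2h},\,2^{-2h}\bigr),\qquad
T(I_2)=\begin{cases}
\bigl[-(2\sin\psi_1)^{-2h},\,\infty\bigr),&h\hbox{ even},\\[2pt]
\bigl(-\infty,\,(2\sin\psi_1)^{-2h}\bigr],&h\hbox{ odd}.
\end{cases}
\]
We have $\sin\psi_1\le\cos\psi_1$, and $2\sin\psi_1\le1$ for $h\ge3$. So $T(I_2)$
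contains $T(I_1)$, and it also contains the point $1\in E$, which is not in
$T(I_1)$. This contradiction shows that $\omega=3$.

\medskip\noindent\emph{The terms of lower weight.}
By Lemma~\ref{L}, with $W$ the cubic, $P_0$ is $x^3-y$ or $x(x^3-y)$. As $P$ is
even or odd, a substitution $y\to y+\lambda x$ brings it to the form $x^3-y$ or
$x(x^3-y)+c$.

An even rational function can be written as $R=\hat R(x^2,\rho)$. Take
$p=(k_1,k_1^3+c/k_1)$ and $q=(k_2,k_2^3+c/k_2)$, and put $\mu=k_1k_2$. At
$p\pm q$ we have
\begin{equation}\label{cubic}
x^2=k_1^2+k_2^2\pm2\mu,\qquad \rho=\pm(3\mu-c/\mu).
\end{equation}
So (\ref{R}) says that $\hat R(\xi,\rho)=-\hat R(\xi-4\mu,-\rho)$ for all $\xi$,
whenever $\rho=3\mu-c/\mu$.

If $c\ne0$, a generic $\rho$ has two distinct such $\mu$. Then $\hat R$ is
periodic in $\xi$, and hence independent of $\xi$. But $\rho=-c/x^2$ is not
constant on $\Gamma$, so $\Gamma$ cannot be a zero or a pole of $R$. Therefore
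$c=0$, and (\ref{plane}) is proved.

\subsection{The ratio $A/B$}\label{secR}

We return to general $n$. By (\ref{plane}), $d$ is $2$, $3$ or $4$. If $d=2$,
then $P=Q-c$ with $Q$ of rank at least two. Otherwise the top homogeneous part of
$P$ is a power of a linear form on a generic plane, and so it is $x^d$. For $d=3$
parity gives $P=x^3-y$. For $d=4$ the plane sections show that $P(0)=0$ and that
the quadratic part of $P$ vanishes on $x=0$, so $P=x(x^3-y)$. In both cases $y$
is independent of $x$. These are the four manifolds of the theorem.

In case (i), write $\perp$ for orthogonality with respect to $Q$. Moving both $p$
and $q$ along $\Gamma$ with the same velocity in (\ref{R}) shows that $dR(p+q)$
vanishes on $p^\perp\cap q^\perp$. A generic $z$ has the decompositions
$p,q=z/2\pm v$ with $v\in z^\perp$ and $Q(v)=c-Q(z)/4$. So $dR(z)$ vanishes on
$z^\perp\cap v^\perp$ for a generic $v$ on this quadric. Since $Q$ has rank at
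least two on $z^\perp$, these subspaces span $z^\perp$. Thus $R$ is constant on
the generic level sets of $Q$, which are irreducible, and $R$ is a rational
function of $Q$. Finally $Q(p+q)+Q(p-q)=4c$, so (\ref{R}) says precisely that $R$
is odd in $Q-2c$.

In the other cases, replace $p,q$ in (\ref{R}) by $p+v,q+v$ with $x(v)=y(v)=0$.
This shows that $R$ depends only on $x$ and $y$.
\begin{itemize}
\item[(ii)] Every even rational function is a function of $xy-2c$ and $x/y$. For
$c\neq0$, $p=(k_1,c/k_1)$ and $q=(k_2,c/k_2)$, these take the values
$\pm c(k_1/k_2+k_2/k_1)$ and $\pm k_1k_2/c$ at $p\pm q$. For $c=0$, $p=(k_1,0)$
and $q=(0,k_2)$, the values are $\pm k_1k_2$ and $\pm k_1/k_2$. So (\ref{R})
says that $f$ is odd.
\item[(iii)] By (\ref{cubic}) with $c=0$, the function $\rho$ takes opposite
values at $p\pm q$, while $x^2-\frac23\rho=k_1^2+k_2^2$ is the same at both
points. So (\ref{R}) says that $f$ is odd in its first argument.
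\item[(iv)] The pair $p=(k,k^3)$, $q=(0,l)$ adds the condition
$\hat R(\xi,\rho)=-\hat R(\xi,-\rho)$. Together with
$\hat R(\xi,\rho)=-\hat R(\xi-\frac43\rho,-\rho)$ from the cubic, this holds
exactly when $\hat R$ is independent of $\xi$ and odd in $\rho$.
\end{itemize}
The only nontransversal pairs in the list have $p$ and $q$ on one hyperplane
through the origin. There $A$ or $B$ vanishes at both $p\pm q$, and (\ref{C}) is
automatic. This proves Theorem~\ref{T1} in both directions.

\section{Which pairs have three-soliton solutions?}

The ghosts now enter, and they restrict the common factor of $A$ and $B$, which
Theorem~\ref{T1} leaves almost free.

\begin{theorem}\label{T2}
Let $A$ and $B$ each be squarefree, and suppose that they are not proportional.
The following are equivalent:
\begin{itemize}
\item[\rm(a)] the system (\ref{sys}) has two- and three-soliton solutions;
\item[\rm(b)] it has $N$-soliton solutions for every $N$;
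\item[\rm(c)] up to constant factors and the exchange of $A$ and $B$,
\begin{equation}\label{int}
A=t(\epsilon x^3-y),\qquad B=tx,\qquad\epsilon\in\{0,1\},
\end{equation}
where $x,y$ are independent linear forms and $t$ is a linear form.
\end{itemize}
\end{theorem}

The form $t$ may be a combination of $x$ and $y$. For $\epsilon=1$ and
independent $x,y,t$, (\ref{int}) is the integrable pair of \cite{HRG} with
$y\to-y$. The other cases are its reductions and their scaling limits.

Clearly (b) implies (a), and Sec.~\ref{secN} shows that (c) implies (b). Here we
assume (a) and derive (c). Let $U$ be the greatest common divisor of $A$ and $B$.
Since they are squarefree, $U=0$ is the union of the $\gamma$-components, and
$\Gamma$ is the whole set of zeros and poles of $R$, all of which are simple.

\medskip\noindent\emph{Step 1: if the hyperplane $x=0$ lies in $AB=0$, then no
hyperplane parallel to it does.}
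Say $A$ vanishes on $x=0$. Suppose that $x=a\neq0$ lies in $AB=0$, with $|a|$
maximal. Take two solitons of the same type on $x=a$ and $x=-a$. Then $A_+=0$,
and the equations $(\emptyset|12)$ give $A_-\cos2\phi=0$. So $A$ vanishes on
$x=2a$, a contradiction.

\medskip\noindent\emph{Step 2: $\Gamma$ is not a union of parallel hyperplanes.}
Otherwise $A/U=f_1(x)$ and $B/U=f_2(x)$. These polynomials are coprime and have
the same parity, so both are even. Being squarefree, they do not vanish at $0$.
By Step 1, $AB$ does not vanish identically on $x=0$.

Apply (\ref{M}), or its counterpart for $\beta+\beta$, to two solitons on
$x=\xi$, where $\xi$ is a root of $f_1f_2$. As $A_-B_-\ne0$, we get
$R(2\xi)=-R(0)$. So the polynomial $f_2(0)f_1(2x)+f_1(0)f_2(2x)$, which is
nonzero at $x=0$, has at least $\deg f_1+\deg f_2$ roots. One of the $f_i$ is
therefore constant, say $f_2$. Then $f_1(2x)+f_1(0)=2^mf_1(x)$ with
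$m=\deg f_1$. Setting $x=0$ gives $m=1$, which is impossible for an even
polynomial.

\medskip\noindent\emph{Step 3: two families remain.}
We apply Theorem~\ref{T1}, using that $R$ has simple zeros and poles and that all
of them lie on $\Gamma$. In (i) and (ii), oddness forces $c=0$, and $R$ is a
multiple of $Q^{\pm1}$, $(xy)^{\pm1}$ or $(y/x)^{\pm1}$. Case (iii) would make
$R$ an odd function of the wave vector. In (iv), $R$ is a multiple of
$\rho^{\pm1}$. Up to constants and exchange we are left with
\begin{align*}
{\rm(I)}\quad&A=U\,(\epsilon x^3-y),&&B=Ux,&&U\hbox{ odd};\\
{\rm(II)}\quad&A=UQ,&&B=U,&&U\hbox{ even},\quad {\rm rank}\,Q\ge2 .
\end{align*}
In both families $U(0)=0$.

Let $V$ be an $\alpha$-component and $W$ a $\gamma$-component. They are
transversal by Step 1. For $p\in V$ and $q\in W$, with coordinates $x_1,y_1$ and
$x_2,y_2$,
\begin{equation}\label{notfree}
R(p+q)+R(p-q)=-\frac{2x_2(\epsilon x_2^3-y_2)}{x_1^2-x_2^2}\ \ \hbox{in (I)},
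\qquad =2Q(q)\ \ \hbox{in (II)}.
\end{equation}
This is generically nonzero, because $W\not\subset\Gamma$. So (\ref{C}) fails on
$V\times W$. In the language of \cite{HRG}, no $\gamma$-soliton is free.

\medskip\noindent\emph{Step 4: if $W,W'$ are transversal $\gamma$-components,
then}
\begin{equation}\label{plus}
R(p+q)=R(p-q)\qquad(p\in W,\ q\in W').
\end{equation}
Take an $\alpha$-soliton $p_1\in V$ and two ghosts $p_2\in W$, $p_3\in W'$. By
(\ref{two}), $\Psi_{1j}=M_{1j}Z\vac$ with $M_{1j}=-A(p_1-p_j)/A(p_1+p_j)\neq0$.
The equations $(\emptyset|23)$ are
\begin{equation}\label{gg}
\vac^\top Z\Psi_{23}=-\frac{A(p_2-p_3)}{A(p_2+p_3)}\cos2\phi,\qquad
\vac^\top X\Psi_{23}=-\frac{B(p_2-p_3)}{B(p_2+p_3)}\sin2\phi .
\end{equation}
They determine $\Psi_{23}$, since $Z\vac$ and $X\vac$ are independent. In the same
way the equations $(1|23)$ have the unique solution
$\Psi_{123}=M_{12}M_{13}Z\Psi_{23}$. The $B$-equation $(2|13)$ now reads
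\[
M_{12}\,\bigl[M_{13}B(p_1+p_3)-B(p_1-p_3)\bigr]\,\vac^\top XZ\Psi_{23}=0 .
\]
The bracket is nonzero by (\ref{notfree}), so $\Psi_{23}$ is a multiple of
$\vac$. The two ratios in (\ref{gg}) are then equal, which is (\ref{plus}).

If no two $\gamma$-components are transversal, they are parallel hyperplanes, one
of which passes through the origin. By Step 1, $U$ is then a linear form $t$. As
it is odd, we are in family (I) and (c) holds. Otherwise every $\gamma$-component
$W$ is transversal to some $\gamma$-component $W'$. The last two steps exclude
this.

\medskip\noindent\emph{Step 5: family} (I).
Here $R=\epsilon x^2-y/x$, and (\ref{plus}) becomes
\[
y_1/x_1+2\epsilon x_1^2=y_2/x_2+2\epsilon x_2^2 .
\]
Both sides equal a constant $b$, so $W=W'=\{y+2\epsilon x^3=bx\}$. Transversality
forces $\epsilon=1$. Any other $\gamma$-component would be transversal to $W$,
and hence equal to it. So we may take $U=y+2x^3-bx$.

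Consider $\alpha+\alpha+\beta$ with $p_i=(k_i,k_i^3)$ for $i=1,2$, and
$p_3=(0,l)$. Put $M_{ij}=B(p_i-p_j)/B(p_i+p_j)$. The equations with $|I|\le2$
force
\[
\Psi_{12}=M_{12}\vac,\qquad \Psi_{i3}=M_{i3}ZX\vac,\qquad
\Psi_{123}=M_{12}M_{13}M_{23}X\vac .
\]
The $B$-equation $(\emptyset|123)$ is then
\begin{multline*}
B(p_1+p_2+p_3)M_{12}M_{13}M_{23}+B(p_1+p_2-p_3)M_{12}\\
-B(p_1-p_2+p_3)M_{13}-B(p_1-p_2-p_3)M_{23}=0 .
\end{multline*}
Put $U_i=U(p_i)$ and $U_\pm=U(p_1\pm p_2)$, and note that $U(p+p_3)=U(p)+l$.
After multiplication by $U_+(U_1+l)(U_2+l)/(k_1-k_2)$, the left side is
\[
2l^2\bigl[2U_+U_--U_-(U_1+U_2)-U_+(U_1-U_2)\bigr].
\]
With $E_\pm=3(k_1^2\pm k_1k_2+k_2^2)-b$ we have $U_\pm=(k_1\pm k_2)E_\pm$ and
$U_1\pm U_2=(k_1\pm k_2)E_\mp$. The expression therefore equals
$-72\,l^2k_1^2k_2^2(k_1^2-k_2^2)$, which is not zero.

\medskip\noindent\emph{Step 6: family} (II).
Now (\ref{plus}) says that the linear spans of $W$ and $W'$ are orthogonal with
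respect to $Q$. Neither span is $\C^n$, since $Q$ has rank at least two. So $W$
and $W'$ are distinct hyperplanes $x=0$ and $y=0$, and their intersection lies in
the kernel of $Q$. After scaling, $Q=x^2-y^2$. A third $\gamma$-component would
have to be orthogonal to both, which is impossible. Hence $A=xy(x^2-y^2)$ and
$B=xy$.

Consider $\alpha+\alpha+\gamma_1$ with $p_1=(k,k)$, $p_2=(l,l)$ and $p_3=(u,0)$.
Put $f(z)=(z+u)(2z+u)$, so that $A(z+u,z)=uzf(z)$. The equations with $|I|\le2$
force $\Psi_{12}=M_{12}\vac$, $\Psi_{i3}=M_{i3}Z\vac$ and
$\Psi_{123}=M_{12}M_{13}M_{23}\vac$, where
\[
M_{12}=\frac{(k-l)^2}{(k+l)^2},\qquad M_{13}=\frac{f(-k)}{f(k)},\qquad
M_{23}=\frac{f(-l)}{f(l)} .
\]
Up to a nonzero factor, the left side of the $A$-equation $(\emptyset|123)$ is
\[
\sum(k-l)^2(k+l)f(k+l)f(-k)f(-l)=-48\,u\,k^2l^2(k^2-l^2)^2\neq0,
\]
where the sum runs over the four substitutions $(k,l)\to(\pm k,\pm l)$. To
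evaluate it, note that the part of $f(k+l)f(-k)f(-l)$ which is odd under
$(k,l)\to(-k,-l)$ equals $kl(k+l)\,[9u^3-12u(k^2+kl+l^2)]$. This excludes family
(II) and completes the proof that (a) implies (c).

\section{Multisoliton solutions with any number of ghosts}\label{secN}

Consider a squarefree pair (\ref{int}). We build each soliton from two
\emph{constituents}. A constituent has a parameter $z$ and one of three kinds
$j=1,2,3$. According to its kind, it contributes $(z,\epsilon z^3,0)$, $(0,z,0)$
or $(0,0,z)$ to the values of $(x,y,t)$. The solitons are
\[
\begin{array}{c|c|c|c}
\hbox{type}&\hbox{kinds}&(x,y,t)&g\\ \hline
\alpha&1,3&(k,\ \epsilon k^3,\ w)&Z\\
\beta&2,3&(0,\ l,\ w)&X\\
\gamma_2&1,2&(k,\ \epsilon k^3+l,\ 0)&ZX\\
\gamma_1\ (\epsilon=1)&1,1&(k+k',\ k^3+k'^3,\ 0)&1
\end{array}
\]
A generic wave vector of each type has this form, and each parameter is
nonconstant on the corresponding component. So the denominators below are
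generically nonzero. Define
\[
M_{ij}=\prod\frac{z_a-z_b}{z_a+z_b},
\]
where the product runs over the pairs of constituents of equal kind, with $a$ in
soliton $i$ and $b$ in soliton $j$. These are the familiar correlation factors of
neutral fermions in the BKP hierarchy and its multicomponent versions
\cite{DJKM,KL}. We do not need that theory for the proof.

\begin{theorem}\label{T3}
For every $N$ and every choice of solitons from the table,
\begin{equation}\label{NSS}
\Psi=\sum_{S\subset\{1,\dots,N\}}\ \Bigl(\prod_{i<j\in S}M_{ij}\Bigr)\,
e^{\eta_S}\,g_S\vac
\end{equation}
solves (\ref{sys}) for the pair (\ref{int}). Here $g_S$ is the product of the
$g_i$, $i\in S$, in increasing order. For $\epsilon=0$, ghosts are added by
multiplying $\Psi$ by factors $1+e^\eta$ whose wave vectors lie on $t=0$.
\end{theorem}

\noindent\emph{Proof.} If solitons $i,j$ have $\kappa$ pairs of constituents of
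equal kind, then $M_{ij}=(-1)^\kappa M_{ji}$. The table shows that also
$g_ig_j=(-1)^\kappa g_jg_i$. So (\ref{NSS}) does not depend on the ordering of
the solitons.

Let $Y=Z$ for the $A$-equation and $Y=X$ for the $B$-equation. In the equations
$(J|I)$, put the solitons of $J$ first. Their factors $M_{ij}$ are common to all
terms, and $g_J^\top Yg_J=\pm Y$. It therefore suffices to treat $J=\emptyset$
and $I=\{1,\dots,N\}$, with generic parameters.

Put $\sigma_i=1$ for $i\in S$ and $\sigma_i=-1$ otherwise. For a constituent $a$
of soliton $i$ put $\zeta_a=\sigma_iz_a$. Let $n_j$ be the number of constituents
of kind $j$, let $\Delta_j=\prod_{a<b}(\zeta_a-\zeta_b)$ be their Vandermonde
product, and let $\Delta=\Delta_1\Delta_2\Delta_3$. Define the signs
\[
(\tau_1,\tau_2,\tau_3)=\begin{cases}(-1,1,1),&Y=Z,\\(1,-1,1),&Y=X,\end{cases}
\qquad\theta_j=(-1)^{n_j}\tau_j .
\]
For a soliton $i$ of kinds $j\ne j'$ one checks that
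$g_i^\top Y=-\tau_j\tau_{j'}Yg_i$. For a ghost, $g_i^\top Y=Yg_i$.

Put soliton $i$ first and change $\sigma_i$ from $1$ to $-1$. The number
$\Psi_S^\top Y\Psi_{I\setminus S}$ is multiplied by the sign just found and by
\[
\prod\frac{z_a+\zeta_b}{z_a-\zeta_b},
\]
where $a$ belongs to soliton $i$ and $b$ runs over the constituents of the same
kind in the other solitons. The product $\Delta$ is multiplied by the same
expression, and by $(-1)^{n_j+n_{j'}}$ if $j\neq j'$, or by $-1$ for a ghost.
Hence
\[
\Psi_S^\top Y\Psi_{I\setminus S}={\rm const}\cdot\chi(\sigma)\Delta,
\]
where the sign $\chi(\sigma)$ is multiplied by $-\theta_j\theta_{j'}$ whenever a
soliton of kinds $j,j'$ is flipped.

We must show that $\sum_\sigma\chi(\sigma)\,\Delta\,A(\sum_i\sigma_ip_i)=0$, and
likewise for $B$. A monomial $\prod_a\zeta_a^{e_a}$ survives the sum over
$\sigma$ only if
\[
\theta_j(-1)^{e_a}+\theta_{j'}(-1)^{e_{a'}}=0
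\]
for the two constituents $a,a'$ of every soliton. Adding over the solitons gives
the necessary condition
\begin{equation}\label{par}
\sum_j\tau_jd_j=0,\qquad d_j=(-1)^{n_j}\sum_{a\ {\rm of\ kind}\ j}(-1)^{e_a}.
\end{equation}
We show that no monomial meets it.

Let $s_j$ be the sum of the $\zeta_a$ of kind $j$, and let
$\tilde s=s_1^3-\sum\zeta_a^3$, the last sum being over kind 1. At
$\sum_i\sigma_ip_i$ we have
\[
A=\epsilon\,\tilde s\,s_3-s_2s_3,\qquad B=s_1s_3 .
\]
Now $s_j$ and $\tilde s/3$ are the Schur polynomials of the partitions $(1)$ and
$(2,1)$. So each of the following is zero or a multiple of a single alternant.
With $o_j\in\{0,1\}$ the parity of $n_j$, its monomials have these exponents:
\[
\begin{array}{c|l|c}
&\hbox{exponents, up to order}&d_j\\ \hline
\Delta_j&0,1,\dots,n_j-1&-o_j\\
s_j\Delta_j&0,1,\dots,n_j-2,\ n_j&-o_j+2\\
\tilde s\Delta_1&0,1,\dots,n_1-3,\ n_1-1,\ n_1+1&-o_1-2
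\end{array}
\]
For $\tilde s\,s_3\Delta$ and $s_2s_3\Delta$ with $\tau=(-1,1,1)$, and for
$s_1s_3\Delta$ with $\tau=(1,-1,1)$, we find in each case
\[
\sum_j\tau_jd_j=4-\sum_j\tau_jo_j\neq0 .
\]
So (\ref{par}) is never satisfied, and both sums vanish.

Finally let $\epsilon=0$ and $h=1+e^\eta$, with wave vector on $t=0$. Then $A$
and $B$ are quadratic forms, and $A(D)h\cdot h=B(D)h\cdot h=0$. For a quadratic
form $A$ and any $F,G$ we have
$A(D)(hF)\cdot(hG)=h^2A(D)F\cdot G+FG\,A(D)h\cdot h$. Thus $h\Psi$ is a solution
whenever $\Psi$ is. \hfill$\square$

\medskip
This also completes the proof of Theorem~\ref{T2}. Formula (\ref{NSS}) supplies
values for the $\gamma+\gamma$ coefficients left open in \cite{HRG}, and these
values are consistent for all $N$.

The formula also shows what the ghosts do to the physical quantity
$u=\arctan(G/F)$. Let $\epsilon=1$. With ghosts alone, $\Psi=h\vac$ for a scalar
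function $h$, so $u\equiv\phi$ however many of them interact. If one
$\alpha$-soliton with parameter $k$ is added, then
\[
\tan u=\frac{h-e^\eta\tilde h}{h+e^\eta\tilde h}\,\tan\phi .
\]
Here $\tilde h$ is obtained from $h$ by multiplying each $e^{\eta_i}$ by
$(k-k_i)(k-k_i')/[(k+k_i)(k+k_i')]$. The ghosts thus shift the phase of the kink
by $\log(\tilde h/h)$. A $\beta$-soliton has no constituent of kind 1, and in the
corresponding formula it is not shifted at all.

\section{Conclusions}

The two-soliton condition on a continuous vacuum can be solved in full. Apart
from parallel hyperplanes, it allows only four kinds of dispersion manifold for
the normal solitons. For squarefree pairs, three-soliton interactions involving
ghosts then force the common factor of $A$ and $B$ to be linear, with two
exceptions that other triples exclude. What remains is the pair of \cite{HRG},
with its reductions and scaling limits, and all of these have $N$-soliton
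solutions of every type. Theorem~\ref{T1} also covers pairs with repeated
factors, but we have not classified which of those have three-soliton solutions.

\end{document}
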